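\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{exam}[defn]{Example}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cp}{\operatorname{Cap}}
\numberwithin{equation}{section}

\begin{document}

\noindent
{\Large\bf A deterministic test for the conservativeness of non-symmetric diffusion processes}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} We consider possibly reflected diffusions in $E\subset\R^d$ with generator
$$
Lf=\tfrac12\dv_m(A\nabla f)+\langle B,\nabla f\rangle .
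$$
The coefficients are measurable and locally bounded, and $A$ may be non-symmetric. We assume neither a global sector condition nor invariance of $m$. We show that if the diffusion explodes, then some deterministic path escapes in finite time while its action
$$
\int_0^t\big(c\,|\dot\gamma-B|^2+\dv_mB\big)\,ds
$$
stays below a logarithmic measure of the size of the region it has reached. The norm is determined by $A$. The result holds for every $c<2$ and fails for every $c>2$. For smooth elliptic operators the resulting test is necessary and sufficient when the reference measure is allowed to vary. It yields Grigor'yan's integral test, in capacity form, for arbitrary divergence free drifts, and it also detects stabilization by noise.}

\section{Introduction}
In one dimension, Feller's test decides whether a diffusion explodes. In higher dimensions two kinds of sufficient conditions are in use. Khasminskii's test \cite{Kh} asks for a function $\phi\to\infty$ with $L\phi\le C\phi$. It allows any drift, but it involves second derivatives and is hard to apply when the coefficients are rough. The volume tests of Grigor'yan \cite{Gr}, Takeda \cite{Ta}, Davies \cite{Da} and Sturm \cite{St} need no regularity, but they rest on symmetry. In the symmetric case the volume of balls has recently been replaced by their capacity \cite{GHHS,DHLZ}.

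Takeda and Trutnau \cite{TT} carried the volume method over to sectorial divergence free perturbations. Gim and Trutnau \cite{GT} treated non-sectorial ones, and Oshima and Uemura \cite{OU} treated lower bounded semi-Dirichlet forms. These criteria are growth conditions along a radial function which is chosen in advance. A separate line of work shows that noise can create or prevent explosion \cite{Sch,HM}, so the flow of the drift alone does not determine the answer.

The purpose of this article is to identify a deterministic problem which controls the explosion of a general diffusion. The simplest case of our result reads as follows. Let $B$ be a polynomial vector field of degree $k\ge1$ on $\R^d$, and suppose that
$$
dX_t=B(X_t)\,dt+dW_t
$$
explodes with positive probability. Then for every $\varepsilon>0$ there are a constant $K$ and an unbounded path $\gamma$ on a bounded interval $[0,\tau)$ such that for all $t<\tau$
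\begin{equation}\label{intro}
\int_0^t\Big((2-\varepsilon)|\dot\gamma-B(\gamma)|^2+\dv B(\gamma)\Big)ds\le(d+k-1+\varepsilon)\log(1+|\gamma_t|)+K.
\end{equation}
Thus an incompressible polynomial flow can explode under noise only if it explodes under a control of logarithmic energy. On the other hand, noise prevents explosion if every way of escaping expands volume too quickly.

The integrand has the following heuristic origin. The density $p$ of $X_t$ is transported with velocity $B+w$, where $w=-\frac12\nabla\log p$, and the entropy of $p$ grows at the rate $\int(2|w|^2+\dv B)\,p\,dx$. The right hand side of (\ref{intro}) is the logarithm of the flux through a sphere. Our theorem turns this identity between averages into an inequality along one path, valid at all times.

We now outline the contents.

Section \ref{frame} introduces the forms, the action, and the admissible functions $h$ which replace the right hand side of (\ref{intro}).

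In Section \ref{est} we assume that no path escapes within the budget $h$. From the value function of a constrained control problem we then build a compactly supported weight, and we prove an energy estimate with this weight. Exponential weights go back to Gaffney and Davies \cite{Da}, and weights adapted to a drift were used by Norris and Stroock \cite{NS}. Testing with large powers of a subsolution is familiar from \cite{PRS}. The new points are the constraint in the control problem and the treatment of the layer where the weight is cut off. No bound on the gradient of the value function is available there. We recover its energy from the Hamilton--Jacobi inequality itself.

Section \ref{crit} contains the main result, Theorem \ref{main}. It also contains a first order version of Khasminskii's test and a converse for smooth coefficients.

Section \ref{appl} gives applications. For divergence free drifts we obtain the integral test of \cite{Gr,GHHS,DHLZ} without symmetry or sector condition. For compressible drifts we obtain stabilization by noise in every dimension. We also recover in a few lines, and for measurable diffusion matrices, the non-explosion part of the theorem of Herzog and Mattingly \cite{HM}. Finally we show that the constants are optimal.

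Our coefficients are locally bounded, so the unbounded singularities allowed in \cite{TT} are not covered. The endpoint $c=2$ is left open.

\section{Framework}\label{frame}
{\bf (a) The minimal diffusion}

\medskip\noindent
As in \cite{TT}, the state space $E\subset\R^d$ is of one of two types.
\begin{itemize}
\item[{\bf (O)}] $E$ is open. We put $O:=E$.
\item[{\bf (C)}] $E$ is the closure of its interior and $dx(\partial E)=0$. We put $O:=\R^d$.
\end{itemize}
We write $f\to\infty$ if all sublevel sets of $f$ are relatively compact in $E$. The Lipschitz functions with compact support in $E$ are denoted by $Lip_0(E)$. In case {\bf (C)} they need not vanish on $\partial E$.

Let $m=\varrho\,dx$ on $E$. Let $A$ be a matrix field with symmetric part $\widetilde A$, let $B$ be a vector field, and let $q$ be a function. We assume:
\begin{itemize}
\item[{\bf (A0)}] $\varrho>0$, and $\varrho,1/\varrho,A,B,q$ are Borel and bounded on compact subsets of $E$.
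\item[{\bf (A1)}] On each compact subset of $E$, $\widetilde A$ is bounded below by a positive multiple of the identity.
\item[{\bf (A2)}] $\dv_mB\ge q$, that is, for $0\le\varphi\in Lip_0(E)$,
$$
-\int\langle B,\nabla\varphi\rangle\,dm\ge\int q\varphi\,dm .
$$
\end{itemize}
Put $G:=A\widetilde A^{-1}A^{T}$, $|\xi|_A^2:=\langle A\xi,\xi\rangle$ and $|\xi|^2_G:=\langle G\xi,\xi\rangle$. Then $G=A$ if $A$ is symmetric, and in general
\begin{equation}\label{CS}
|\langle A\xi,\eta\rangle|\le|\xi|_A|\eta|_G,\qquad |\xi|_A\le|\xi|_G .
\end{equation}
We consider the form
$$
\E(f,g):=\frac12\int\langle A\nabla f,\nabla g\rangle\,dm-\int\langle B,\nabla f\rangle g\,dm .
$$
For $D$ open and relatively compact in $O$, let $\F_D$ be the closure of $C_0^1(D)|_E$ with respect to $\int(f^2+|\nabla f|^2)\,dm$. Let $\F_0$ be the set of bounded functions which belong to some $\F_D$, and let $\F_{loc}$ be the corresponding local space. Then $\F_0$ is an algebra containing $Lip_0(E)$, and {\bf (A2)} extends to $\F_0$ by approximation.

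Each $(\E,\F_D)$ is a local regular lower bounded semi-Dirichlet form (see \cite{Os}). Its resolvent $R^D_\alpha$ increases with $D$. The limit $R_\alpha$ is the resolvent of the minimal diffusion $\mathbb{M}$, whose lifetime we denote by $\zeta$. In case {\bf (C)} the process is reflected at $\partial E$, in general obliquely. We call $\mathbb{M}$ conservative if $R_11=1$ a.e.

The function $u_D:=1-R^D_11$ takes values in $[0,1]$ and satisfies $\E(u_D,g)+\int u_Dg\,dm=0$ for $g\in\F_D$. Taking $g=\chi^2u_D$ with a cut-off $\chi$, we see that $\nabla u_D$ is locally bounded in $L^2$, uniformly in large $D$. Hence the limit $u=1-R_11=E_\cdot[e^{-\zeta}]$ satisfies
\begin{equation}\label{sub}
u\in\F_{loc},\quad 0\le u\le1,\quad \E(u,g)+\int ug\,dm\le0\quad\mbox{for }0\le g\in\F_0 .
\end{equation}
This is the only property of $\mathbb{M}$ used in the proof of the main theorem.

\bigskip\noindent
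{\bf (b) The action of a path}

\medskip\noindent
Fix $c>0$ and put $\kappa:=1/(4c)$ and
$$
H(x,\xi):=\langle B(x),\xi\rangle+\kappa|\xi|^2_{G(x)}-q(x).
$$
Since $H$ is only measurable in $x$, we pass to its upper envelope, in the spirit of Filippov's differential inclusions:
$$
H_\delta(x,\xi):=\operatorname*{ess\,sup}_{x'\in E,\ |x'-x|<\delta}H(x',\xi),\qquad \overline H:=\lim_{\delta\downarrow0}H_\delta .
$$
Here $H_\delta(x,\cdot)=-\infty$ if the ball misses $E$. Let
$$
\ell_\delta(x,v):=\sup_\xi\big(\langle\xi,v\rangle-H_\delta(x,\xi)\big),\qquad
\ell(x,v):=\sup_\xi\big(\langle\xi,v\rangle-\overline H(x,\xi)\big).
$$
At points of continuity of the coefficients we have
$$
\ell(x,v)=c\,\big\langle G^{-1}(v-B),v-B\big\rangle+q .
$$
Let $\xi(\cdot)$ and $f$ be continuous, and suppose that $H(x,\xi(x))\le f(x)$ a.e. By {\bf (A0)} the same inequality then holds everywhere for $\overline H$. Therefore
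\begin{equation}\label{lower}
\ell(x,v)\ge\langle\xi(x),v\rangle-f(x)\qquad\mbox{for all }x\in E,\ v\in\R^d.
\end{equation}

\begin{defn}\rm
An {\it escaping path} is a locally absolutely continuous map $\gamma:[0,\tau)\to E$, with $\tau<\infty$, whose range is not contained in a compact subset of $E$. Its {\it action} is
$$
S_\gamma(t):=\int_0^t\ell(\gamma_s,\dot\gamma_s)\,ds .
$$
Given a function $h$, we call $\gamma$ {\it $h$-affordable} if $\sup_{t<\tau}\big(S_\gamma(t)-h(\gamma_t)\big)<\infty$.
\end{defn}

\noindent
{\bf (c) Admissible functions}

\medskip\noindent
For a locally Lipschitz function $h$ on $E$ put
$$
\pi:=e^{-h}m,\qquad F:=q-\langle B,\nabla h\rangle .
$$
If $q=\dv_mB$, then $F=\dv_\pi B$. We call $h$ {\it admissible} if the following three conditions hold.
\begin{itemize}
\item[{\bf (H1)}] $\int|\nabla h|_G^2\,d\pi<\infty$.
\item[{\bf (H2)}] There are non-negative $g_1\in L^1(\pi)$ and $g_2\in L^2(\pi)$ such that for $\varphi\in Lip_0(E)$
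$$
\Big|\int F\varphi\,d\pi\Big|\le\int\big(g_1|\varphi|+g_2|\nabla\varphi|_A\big)\,d\pi .
$$
\item[{\bf (H3)}] Either $\pi(E)<\infty$, or $q=0$ and $h\to\infty$.
\end{itemize}
Condition {\bf (H2)} extends to $\varphi\in\F_0$. It holds in particular when $F\in L^1(\pi)$.

\begin{exam}\label{poly}\rm
Let $E=\R^d$, $m=dx$, and write $\langle x\rangle:=(1+|x|^2)^{1/2}$. Suppose that $G$ is bounded and $|B|+\langle x\rangle|q|\le C\langle x\rangle^k$ with $k\ge1$. Then $h=(d+k-1+\varepsilon)\log\langle x\rangle$ is admissible for every $\varepsilon>0$.
\end{exam}

\section{The value function and a weighted energy estimate}\label{est}
Throughout this section $T>0$ is fixed and $h$ is locally Lipschitz.

\begin{lem}\label{value}
Let $C_0\subset E$ be compact and let $K$ satisfy $h+K\ge0$ on $C_0$. Suppose that no escaping path starting in $C_0$ is $h$-affordable. Then there is a locally Lipschitz function $\Phi$ on $[0,T]\times E$ such that
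\begin{itemize}
\item[(i)] $\Phi(0,\cdot)\le0$ on $C_0$,
\item[(ii)] the set $\{\Phi<h+K+2\}$ is relatively compact in $[0,T]\times E$,
\item[(iii)] $\partial_t\Phi+H(x,\nabla\Phi)\le0$ a.e. on this set.
\end{itemize}
\end{lem}

\begin{proof}
Extend $h$ continuously to $O$. Choose open sets $D_j\uparrow O$, each relatively compact in the next, with $C_0\subset D_1$. Choose $\delta_j\downarrow0$ with $\delta_j<\operatorname{dist}(D_i,\partial D_{i+1})$ for $i\le j+1$. By {\bf (A0)} there are constants $M_i$ with
\begin{equation}\label{coerc}
\ell_{\delta_j}(x,v)\ge|v|^2/M_i-M_i,\qquad x\in\overline{D_{i+1}},\ j\ge i .
\end{equation}
A {\it $j$-path} is an absolutely continuous map $\gamma:[0,s]\to D_{j+1}$, with $0\le s\le T+\delta_j$ and $\gamma_0\in C_0$, such that
$$
S^j_\gamma(t):=\int_0^t\ell_{\delta_j}(\gamma,\dot\gamma)\le h(\gamma_t)+K+4,\qquad 0\le t\le s .
$$

{\it Step 1. For some $j$, all $j$-paths stay in $D_j$.} Otherwise choose for each $j$ a $j$-path $\gamma^j$ which leaves $D_j$. For $i\le j$ let $s_{ij}$ be its first exit time from $D_i$. By (\ref{coerc}), $\int_0^{s_{ij}}|\dot\gamma^j|^2$ is bounded in $j$ for each $i$. Along a diagonal subsequence, $s_{ij}\to s_i$, and the paths stopped at $s_{ij}$ converge uniformly and weakly in $H^1$. The energy bound gives $0<s_1<s_2<\dots\le T$.

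The limits define a path $\gamma$ on $[0,\tau)$, where $\tau=\lim s_i$, and $\gamma_{s_i}\in\partial D_i$. Since $S^j_{\gamma^j}$ is finite, $\gamma^j$ stays within distance $\delta_j$ of $E$. Hence $\gamma$ lies in $E$ and is an escaping path.

Let $t<\tau$, and let $\xi(\cdot)$ be measurable with finitely many values. We have $\limsup_jH_{\delta_j}(\gamma^j_s,\xi_s)\le\overline H(\gamma_s,\xi_s)$, and these functions are uniformly bounded above on $[0,t]$. Weak convergence and Fatou's lemma give
$$
\int_0^t\big(\langle\xi,\dot\gamma\rangle-\overline H(\gamma,\xi)\big)ds\le\liminf_jS^j_{\gamma^j}(t)\le h(\gamma_t)+K+4 .
$$
In the definition of $\ell$ the supremum may be restricted to rational $\xi$. By monotone convergence, the supremum of the left hand side over all $\xi(\cdot)$ is therefore $S_\gamma(t)$. So $\gamma$ is $h$-affordable, which is a contradiction.

{\it Step 2. Construction of $\Phi$.} Fix $j$ as in Step 1. Choose $r<\delta_j/2$ such that $|h(x)-h(x')|\le1$ whenever $x,x'\in D_{j+1}$ and $|x-x'|\le2r$. For $N>0$ define
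$$
\Phi^0(t,x):=\inf\big\{S^j_\gamma(s)+N(|x-\gamma_s|+|t-s|)\big\},
$$
where the infimum is over all $j$-paths $\gamma:[0,s]\to D_{j+1}$. (A similar regularization is used in \cite{BJ}.) The actions are bounded below by (\ref{coerc}), so $\Phi^0$ is finite and Lipschitz. Paths with $s=0$ show that $\Phi^0(0,\cdot)\le0$ on $C_0$.

Take $N$ so large that the following holds. If $x\in D_{j+1}$ and $\Phi^0(t,x)<h(x)+K+2$, then every path which realizes the infimum up to an error $1$ satisfies
\begin{equation}\label{near}
|x-\gamma_s|+|t-s|<r .
\end{equation}
Such a point $x$ lies within distance $r$ of $D_j$. Put $\Phi:=\min(\Phi^0,h+K+2)$ on $E\cap D_{j+1}$, and $\Phi:=h+K+2$ on the rest of $E$. Then $\Phi$ is locally Lipschitz, and (i) and (ii) hold.

{\it Step 3. Proof of (iii).} Let $(t,x)$ belong to the set in (ii). We may assume that $\Phi^0$ is differentiable at $(t,x)$, and that $x$ is an interior point of $E$ and a Lebesgue point of $B,G,q$. Put
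$$
p:=\nabla\Phi^0(t,x),\qquad v:=B(x)+2\kappa G(x)p,\qquad a:=\langle p,v\rangle-H(x,p).
$$
By convexity, $a=\sup_\xi(\langle\xi,v\rangle-H(x,\xi))$. If $|x'-x|<\delta_j$, then $H_{\delta_j}(x',\cdot)\ge H(x,\cdot)$, and hence $\ell_{\delta_j}(x',v)\le a$.

For small $\sigma>0$, take a $j$-path which realizes $\Phi^0(t,x)$ up to an error $\sigma^2$. Continue it with velocity $v$ for a time $\sigma$. By (\ref{near}), the new piece stays in $D_{j+1}$ and within distance $2r$ of $x$, and the total duration is less than $T+\delta_j$. On the new piece the action is at most $h(x)+K+2+\sigma^2+\sigma|a|$, while $h\ge h(x)-1$. So the continued path is again a $j$-path, and
$$
\Phi^0(t+\sigma,x+\sigma v)\le\Phi^0(t,x)+\sigma a+\sigma^2 .
$$
Letting $\sigma\downarrow0$ we get $\partial_t\Phi^0+\langle p,v\rangle\le a$, which is (iii).
\end{proof}

We turn to the energy estimate. Let $v\in\F_{loc}$ be bounded and non-negative, let $n\ge2$, and let $0\le\psi\in Lip_0(E)$. The chain rule, (\ref{CS}), and {\bf (A2)} applied to $v^n\psi$ give
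\begin{equation}\label{basic}
\begin{split}
\E(v,nv^{n-1}\psi)\ge\int\Big(&\frac{n(n-1)}2v^{n-2}\psi|\nabla v|_A^2-\frac n2v^{n-1}|\nabla v|_A|\nabla\psi|_G\\
&+v^n\big(q\psi+\langle B,\nabla\psi\rangle\big)\Big)dm .
\end{split}
\end{equation}

\begin{lem}\label{w}
Let $h$ be admissible and let $u$ satisfy (\ref{sub}). Put $w:=1$ if $\pi(E)<\infty$, and $w:=u$ otherwise. Then $\int(w^2+|\nabla w|_A^2)\,d\pi<\infty$.
\end{lem}

\begin{proof}
By {\bf (H3)} we may assume that $w=u$, $q=0$ and $h\to\infty$. Put $\theta:=(1-\varepsilon e^{h/2})^+$ and $\psi:=\theta^2e^{-h}$. Then $\psi\in Lip_0(E)$, $\nabla\psi=-\theta e^{-h}\nabla h$ and $|\nabla\theta|_A\le|\nabla h|_G$. We use (\ref{sub}) and (\ref{basic}) with $n=2$, and then {\bf (H2)} with $\varphi=u^2\theta$:
\begin{align*}
\int\theta^2\big(2u^2+|\nabla u|_A^2\big)d\pi&\le\int\theta|\nabla u|_A|\nabla h|_G\,d\pi-\int u^2\theta F\,d\pi\\
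&\le\int\Big(\theta|\nabla u|_A\big(|\nabla h|_G+2g_2\big)+g_1+g_2|\nabla h|_G\Big)d\pi .
\end{align*}
By Young's inequality the left hand side is bounded uniformly in $\varepsilon$. Now let $\varepsilon\downarrow0$.
\end{proof}

\begin{prop}\label{energy}
Let $c<2$, let $h$ be admissible, and let $u$ satisfy (\ref{sub}). Fix an integer $n\ge3$ with $\frac n{8(n-2)}\le\kappa$; this is possible because $\kappa>\frac18$. Then there is a constant $C$ with the following property. Whenever $C_0$ is compact, $h+K\ge0$ on $C_0$, and some locally Lipschitz $\Phi$ satisfies (i)--(iii) of Lemma \ref{value}, we have
$$
\int_{C_0}\big((u-e^{-T})^+\big)^n\,dm\le Ce^{-K}.
$$
\end{prop}

\begin{proof}
The constants $C$ below do not depend on $C_0$, $K$ or $\Phi$. Double integrals are over $[0,T]\times E$, and we omit $dt$. Put
$$
y:=\Phi-h-K,\qquad \mathcal D:=\partial_t+\langle B,\nabla\,\cdot\,\rangle+q .
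$$
Let $\Theta\ge0$ be smooth, non-increasing, and zero on $[2,\infty)$. By (ii), $e^{-h}\Theta(y)$ is Lipschitz with compact support. A direct computation gives
\begin{align}
\nabla\big(e^{-h}\Theta(y)\big)&=e^{-h}\big(\Theta'\nabla\Phi-(\Theta+\Theta')\nabla h\big),\label{grad}\\
\mathcal D\big(e^{-h}\Theta(y)\big)&=e^{-h}\Big(\Theta'\big(\partial_t\Phi+\langle B,\nabla\Phi\rangle-q\big)+(\Theta+\Theta')F\Big)\nonumber\\
&\ge e^{-h}\big(\kappa|\Theta'|\,|\nabla\Phi|_G^2+(\Theta+\Theta')F\big).\label{D}
\end{align}
The inequality follows from (iii) and $\Theta'\le0$.

{\it Step 1. The energy of $\Phi$ in the layer $0\le y\le1$.} Let $w$ be as in Lemma \ref{w}. Choose $\omega\in C_0^\infty((-1,2))$ with $0\le\omega\le1$ and $\omega=1$ on $[0,1]$. Put $\Theta(s):=\int_s^\infty\omega^2$ and $\psi:=e^{-h}\Theta(y)$. Then $\Theta$ is bounded, and $|\Theta'|+|\Theta''|\le C\omega$. The quantity
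$$
J:=\iint w^2\omega(y)^2|\nabla\Phi|_G^2\,d\pi
$$
is finite by (ii). We claim that $J\le C$.

For both choices of $w$ we have $\E(w,2w\psi)\le0$. Apply (\ref{basic}) with $n=2$, drop the first term, and integrate in time. Since $w$ does not depend on $t$, we get
$$
\iint w^2\,\mathcal D\psi\,dm\le\int w^2\psi(T,\cdot)\,dm+\iint w|\nabla w|_A|\nabla\psi|_G\,dm .
$$
Insert (\ref{grad}) and (\ref{D}), and apply {\bf (H2)} for each $t$ with $\varphi=w^2(\Theta+\Theta')(y)$. This gives
$$
\kappa J\le C\iint\Big(w^2+g_1+\big(g_2+|\nabla w|_A\big)\big(w\,\omega(y)|\nabla\Phi|_G+|\nabla h|_G+|\nabla w|_A\big)\Big)d\pi .
$$
By {\bf (H1)}, {\bf (H2)}, Lemma \ref{w} and the Cauchy--Schwarz inequality, $\kappa J\le C(1+\sqrt J)$. This proves the claim.

{\it Step 2. The main inequality.} Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put
$$
\Psi(s):=e^{-s}\chi(s)^2,\qquad \Lambda:=\Psi+\Psi',\qquad \psi:=e^{-h}\Psi(y).
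$$
Then $\Lambda$ is supported in $[0,1]$, and $\Psi'^2+\Lambda^2\le C\Psi$ on $[0,1]$. Let
$$
v(t,x):=\big(e^{-t}u(x)-e^{-T}\big)^+ .
$$
Then $v(T,\cdot)=0$ and $v^n\le w^2$. The function $nv^{n-1}\psi$ and its gradient vanish a.e. on $\{v=0\}$. Hence (\ref{sub}) gives
$$
\E(v,nv^{n-1}\psi)=e^{-t}\E(u,nv^{n-1}\psi)\le\int\psi\,\partial_t(v^n)\,dm .
$$
We combine this with (\ref{basic}) and integrate by parts in time. On $\{\psi>0\}$ we use
$$
\frac n2v^{n-1}|\nabla v|_A|\nabla\psi|_G\le\frac{n(n-2)}2v^{n-2}\psi|\nabla v|_A^2+\kappa v^n\frac{|\nabla\psi|_G^2}{\psi},
$$
which holds by the choice of $n$. With (\ref{grad}) and (\ref{D}) for $\Psi$, we obtain
\begin{equation}\label{mainineq}
\int(v^n\psi)(0,\cdot)\,dm+\frac n2\iint v^{n-2}\Psi(y)|\nabla v|_A^2\,d\pi\le\kappa\iint v^nQ\,d\pi-\iint v^n\Lambda(y)F\,d\pi,
\end{equation}
where $Q:=0$ on $\{\Psi(y)=0\}$, and elsewhere
$$
Q:=\frac{|\Psi'\nabla\Phi-\Lambda\nabla h|_G^2}{\Psi}-|\Psi'|\,|\nabla\Phi|_G^2 .
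$$
On $\{y\le0\}$ we have $\Psi'=-\Psi$ and $\Lambda=0$, so $Q=0$. On $\{0\le y\le1\}$ we have $Q\le C(|\nabla\Phi|_G^2+|\nabla h|_G^2)$. By Step 1 and {\bf (H1)}, the first term on the right of (\ref{mainineq}) is at most $C$.

For the second term we apply {\bf (H2)} with $\varphi=v^n\Lambda(y)$. It is at most
$$
\iint\Big(Cg_1+ng_2v^{n-1}|\Lambda(y)|\,|\nabla v|_A+g_2v^n|\Lambda'(y)|\big(|\nabla\Phi|_G+|\nabla h|_G\big)\Big)d\pi .
$$
The middle term of the integrand is at most $\frac n2v^{n-2}\Psi(y)|\nabla v|_A^2+Cg_2^2$, and its first part is absorbed on the left of (\ref{mainineq}). The integral of the last term is at most $C(1+J)$. Hence
$$
\int(v^n\psi)(0,\cdot)\,dm\le C .
$$
On $C_0$ we have $y(0,\cdot)\le0$ by (i), and therefore $\psi(0,\cdot)=e^{K-\Phi(0,\cdot)}\ge e^K$. The assertion follows.
\end{proof}

\section{Conservativeness criteria}\label{crit}

\begin{thm}\label{main}
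Assume {\bf (A0)}--{\bf (A2)}. Let $0<c<2$ and let $h$ be admissible. If $\mathbb{M}$ is not conservative, then there is an $h$-affordable escaping path.
\end{thm}

\begin{proof}
The function $u=1-R_11$ satisfies (\ref{sub}) and does not vanish a.e. Choose $T>0$ and a compact set $C_0$ with $m(C_0\cap\{u>e^{-T}\})>0$. Suppose that there is no $h$-affordable escaping path. Then Lemma \ref{value} and Proposition \ref{energy} apply for all large $K$. Letting $K\to\infty$ we get $u\le e^{-T}$ a.e. on $C_0$, a contradiction.
\end{proof}

Theorem \ref{main} and Example \ref{poly} prove (\ref{intro}).

\begin{rem}\rm
The ellipticity condition {\bf (A1)} was used only to define $G$ and to obtain (\ref{sub}). If $A$ is symmetric and merely non-negative, put $G:=A$. The proof then produces an $h$-affordable escaping path from any non-zero function satisfying (\ref{sub}). So the theorem also applies to a degenerate diffusion on an open set whenever $E_\cdot[e^{-\zeta}]$ is a smooth solution of $Lu=u$. In this case $\dot\gamma-B$ is confined to the range of $A$.
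\end{rem}

The first consequence is a Lyapunov test in which no second derivative appears.

\begin{cor}\label{first}
Let $\kappa>\frac18$ and let $h$ be admissible. Suppose that $\Phi\in C^1(O)$ satisfies $\Phi-h\to\infty$ and
\begin{equation}\label{HJ}
\langle B,\nabla\Phi\rangle+\kappa|\nabla\Phi|_G^2\le q+C\qquad\mbox{a.e. on }E
\end{equation}
for some constant $C$. Then $\mathbb{M}$ is conservative.
\end{cor}

\begin{proof}
By (\ref{lower}), every path satisfies
\begin{equation}\label{actionlower}
S_\gamma(t)\ge\Phi(\gamma_t)-\Phi(\gamma_0)-Ct .
\end{equation}
So $\Phi-h$ is bounded above along any $h$-affordable path of finite duration. Such a path cannot escape.
\end{proof}

For a fixed reference measure, the absence of affordable escaping paths is only a sufficient condition. We now show that it becomes necessary when the measure may be chosen.

Let $E$ be open and connected. Let $L=\frac12\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i$ have smooth coefficients, with $A=(a_{ij})$ symmetric and positive definite. Every measure $m$ with a smooth positive density gives a representation $L=\frac12\dv_m(A\nabla\,\cdot\,)+\langle B,\nabla\,\cdot\,\rangle$, where $B$ depends on $m$. The minimal diffusion is the same for all these representations.

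\begin{thm}\label{iff}
Fix $0<c<2$. The diffusion generated by $L$ is conservative if and only if there are a measure $m$ with smooth positive density, a function $q$ as in {\bf (A0)} and {\bf (A2)}, and an admissible $h$, such that no escaping path is $h$-affordable.
\end{thm}

\begin{proof}
The condition is sufficient by Theorem \ref{main}. Suppose conversely that the diffusion is conservative.

We first construct a Lyapunov function; this converse to Khasminskii's test is known (cf. \cite{MV}). Let $D_j\uparrow E$ be smooth relatively compact domains with exit times $\tau_j$, and put $u_j:=E_\cdot[e^{-\tau_j}]$. Then $Lu_j=u_j$ in $D_j$ and $u_j=1$ on $\partial D_j$. By conservativeness and interior estimates, $u_j\to0$ locally in $C^\infty$. Let $f$ be smooth and concave on $[0,1]$, with $f(0)=0$ and $f=1$ on $[\frac12,1]$. Extended by $1$ outside $D_j$, the function $f(u_j)$ is smooth and satisfies $Lf(u_j)\le f(u_j)$. Summing over a sparse subsequence and adding $1$, we obtain a smooth $\phi\ge1$ with $\phi\to\infty$ and $L\phi\le\phi$.

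Let $\nu$ be a probability measure with a smooth compactly supported density, and put $m:=\nu R_2$. For $\varphi\in C_0^\infty(E)$ we have
$$
\int L\varphi\,dm=2\int\varphi\,dm-\int\varphi\,d\nu .
$$
By elliptic regularity and the strong maximum principle, $m$ has a smooth positive density. The same identity gives {\bf (A2)} with $q=-2$.

Put $h:=-\frac12\log\phi$. Then
$$
(2-L)e^{-h}=e^{-h}\Big(\frac32+\frac{\phi-L\phi}{2\phi}+\frac12|\nabla h|_A^2\Big),\qquad Lh=|\nabla h|_A^2-\frac{L\phi}{2\phi}.
$$
The three terms in the bracket are non-negative. It\^o's formula up to $\tau_j$ and monotone convergence give $\int(2-L)e^{-h}\,dm\le\int e^{-h}\,d\nu<\infty$. Hence $1$, $|\nabla h|_A^2$ and $Lh$ belong to $L^1(\pi)$. In particular {\bf (H1)} and {\bf (H3)} hold. Condition {\bf (H2)} follows from
$$
\int\langle B,\nabla h\rangle\varphi\,d\pi=\int\Big(Lh-\frac12|\nabla h|_A^2\Big)\varphi\,d\pi+\frac12\int\langle A\nabla h,\nabla\varphi\rangle\,d\pi .
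$$
Finally, $S_\gamma(t)\ge-2t$ for every path, while $-h\to\infty$. So no escaping path is $h$-affordable.
\end{proof}

Theorem \ref{iff} does not provide a recipe for choosing $m$. It shows that Khasminskii's test is one extreme case of Theorem \ref{main}, in which the budget $h$ is negative. The volume tests are another extreme case, as we see next.

\section{Applications and Examples}\label{appl}
{\bf (a) Divergence free drifts}

\medskip\noindent
Assume {\bf (A2)} with $q=0$. For a compact set $C\subset E$ let
$$
\Cp(C):=\inf\int\big(|\nabla f|_G^2+|\langle B,\nabla f\rangle|\big)\,dm,
$$
where $f$ runs over all functions in $Lip_0(E)$ with $0\le f\le1$ and $f=1$ on $C$. If $A$ is symmetric and $B=0$, this is the usual capacity, up to normalization.

\begin{prop}\label{cap}
Let $C_j$ be compact sets such that every compact subset of $E$ lies in one of them. Let $0\le a_j\to\infty$ satisfy $\sum_je^{-a_j}\Cp(C_j)<\infty$. If $\mathbb{M}$ is not conservative and $c<2$, then there are an escaping path $\gamma$ and a constant $K$ such that
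$$
S_\gamma(t)\le a_j+K\qquad\mbox{whenever }\gamma_t\in C_j .
$$
\end{prop}

\begin{proof}
Choose $f_j$ which realizes $\Cp(C_j)$ up to an error $2^{-j}$. Put $\eta:=\max_je^{-a_j/2}f_j$ and $h:=-2\log\eta$. The maximum is positive, and locally it is a maximum of finitely many functions. Moreover $h\to\infty$, and $h\le a_j$ on $C_j$. At almost every point, $\eta$ and $\nabla\eta$ coincide with $e^{-a_j/2}f_j$ and $e^{-a_j/2}\nabla f_j$ for some $j$. Hence
$$
\int\big(|\nabla h|_G^2+|F|\big)d\pi=\int\big(4|\nabla\eta|_G^2+2\eta|\langle B,\nabla\eta\rangle|\big)dm\le4\sum_je^{-a_j}\big(\Cp(C_j)+2^{-j}\big).
$$
So $h$ is admissible, and Theorem \ref{main} applies.
\end{proof}

No radial function appears in Proposition \ref{cap}, and a single path obeys all the bounds. If a radial function is available, we obtain an integral test.

\begin{cor}\label{grig}
Let $0\le\rho\in C^1(O)$ with $\rho\to\infty$, and let $\beta\ge1$ be continuous and non-decreasing. Suppose that $|\nabla\rho|_G\le1$ and $\langle B,\nabla\rho\rangle\le\beta(\rho)$ a.e. on $E$. Then $\mathbb{M}$ is conservative if
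\begin{equation}\label{test}
\int_1^\infty\frac{r\,dr}{r\beta(r)+\log\big(e+\Cp(\{\rho\le r\})\big)}=\infty .
\end{equation}
The same conclusion holds with $V(r):=m(\{\rho\le r\})$ in place of the capacity.
\end{cor}

\begin{proof}
Let $C_j:=\{x\in E:\rho(x)\le2^j\}$, and let $a_j$ be the denominator in (\ref{test}) at $r=2^j$. Then $\sum e^{-a_j}\Cp(C_j)<\infty$. Since the denominator is non-decreasing, (\ref{test}) gives $\sum4^j/a_j=\infty$.

Suppose that $\mathbb{M}$ is not conservative, and take $\gamma$ from Proposition \ref{cap} with $c=1$. Apply (\ref{lower}) with $\xi=\lambda\nabla\rho$ and optimize over $\lambda\ge0$. This gives
$$
\ell(\gamma,\dot\gamma)\ge\Big(\big(\tfrac d{dt}\rho(\gamma)-\beta(\rho(\gamma))\big)^+\Big)^2 .
$$
For large $j$, let $\sigma_j$ be the time between the first visits of $\rho(\gamma)$ to $2^{j-1}$ and to $2^j$. By the Cauchy--Schwarz inequality,
$$
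2^{j-1}\le\beta(2^j)\sigma_j+\sqrt{\sigma_j(a_j+K)} .
$$
Hence $\sigma_j\ge\varepsilon4^j/a_j$ for some $\varepsilon>0$ and all large $j$. This contradicts the finite duration of $\gamma$.

For the last assertion take $f=(2-\rho/r)^+\wedge1$. By {\bf (A2)}, the integral of $\langle B,\nabla\rho\rangle$ over $\{r<\rho<2r\}$ is non-negative. So the integral of its modulus is at most $2\beta(2r)V(2r)$, and for $r\ge1$
$$
\Cp(\{\rho\le r\})\le3\beta(2r)V(2r).
$$
Therefore the volume version of (\ref{test}) implies (\ref{test}).
\end{proof}

For symmetric $A$ and $B=0$, Corollary \ref{grig} is known \cite{Gr,St,DHLZ}, also for less regular $\rho$.

\begin{exam}\rm
Let $E=\R^d$ and $m=dx$, and let $B$ be divergence free. Suppose that for large $|x|$
$$
\frac{\langle G(x)x,x\rangle}{|x|^2}+\langle B(x),x\rangle^+\le M|x|^2\log|x|\,\log\log|x| .
$$
Take $\rho=\varepsilon(\log|x|/\log\log|x|)^{1/2}$ near infinity, with $\varepsilon$ small. Then $r\beta(r)$ and $\log V(r)$ are $O(r^2\log r)$, so $\mathbb{M}$ is conservative. Compared with the model criterion of \cite{TT}, the factor $\log\log|x|$ is gained and no sector condition is needed.
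\end{exam}

\noindent
{\bf (b) Stabilization by noise}

\medskip\noindent
Let $E=\R^d$, $d\ge2$, and $m=dx$. Let $A$ be measurable, bounded and uniformly elliptic, so that $G$ is bounded. Let $B=B_0+R$, where $B_0$ is of class $C^1$ and positively homogeneous of degree $k>1$, and $R$ is locally Lipschitz. We take $q=\dv B$. In polar coordinates $x=r\vartheta$ write
$$
B_0=r^k\big(b(\vartheta)\vartheta+Y(\vartheta)\big),
$$
where $Y$ is tangent to the unit sphere $S$. Then $\dv B_0=r^{k-1}\big((d+k-1)b+\dv_SY\big)$.

\begin{prop}\label{stab}
Suppose that $R=o(r^k)$ and $\dv R=o(r^{k-1})$. Suppose also that every invariant probability measure $\nu$ of the flow of $Y$ with $\int b\,d\nu\ge0$ satisfies $\int\dv_SY\,d\nu>0$. Then $\mathbb{M}$ is conservative.
\end{prop}

\begin{proof}
The pairs $(\int b\,d\nu,\int\dv_SY\,d\nu)$, with $\nu$ invariant, form a compact convex set disjoint from $[0,\infty)\times(-\infty,0]$. By strict separation there is $\lambda>0$ such that $f:=\lambda b-\dv_SY$ has negative integral for every invariant $\nu$.

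Next, there is $g\in C^1(S)$ with $Yg+f<0$ on $S$. Otherwise the Hahn--Banach theorem would give a probability measure $\nu$ with $\int(Yg+f)\,d\nu\ge0$ for all $g$. Such a measure annihilates every $Yg$, so it is invariant, and it satisfies $\int f\,d\nu\ge0$. This is impossible.

Let $\Phi\in C^1(\R^d)$ be equal to $(d+k-1+\lambda)\log r+g(\vartheta)$ for $r\ge1$. Then $|\nabla\Phi|=O(1/r)$ and
$$
\langle B,\nabla\Phi\rangle+|\nabla\Phi|_G^2-\dv B=r^{k-1}\big(Yg+f+o(1)\big).
$$
So (\ref{HJ}) holds with $\kappa=1$. Apply Corollary \ref{first} and Example \ref{poly} with $\varepsilon=\lambda/2$.
\end{proof}

No hyperbolicity of $Y$ is required. For instance, let $e$ be a unit vector and $0<\mu<1$, and put $Y=\langle e,\vartheta\rangle\vartheta-e$ and $b=\langle e,\vartheta\rangle-\mu$. Then $\dv_SY=(d-1)\langle e,\vartheta\rangle$, so the proposition applies, although the flow of $B_0$ blows up along the ray through $e$.

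The next example lies on the borderline of Proposition \ref{stab}.

\begin{exam}\rm
Let $\R^2=\mathbb{C}$ and $B=z^k+R$ with an integer $k\ge2$. Suppose that $R=O(r^{k-\delta})$ and $\dv R=O(r^{k-1-\delta})$ for some $\delta\in(0,1]$. Put $\alpha:=(k-1)\arg z$, and for $r\ge1$ let
$$
\Phi:=2k\log r+r^{-\delta/2}\cos\alpha .
$$
Along the field $z^k$ we have $\dot r=r^k\cos\alpha$ and $\dot\alpha=(k-1)r^{k-1}\sin\alpha$, and its divergence is $2kr^{k-1}\cos\alpha$. Therefore
$$
\langle z^k,\nabla\Phi\rangle-\dv z^k=-r^{k-1-\delta/2}\Big(\frac\delta2\cos^2\alpha+(k-1)\sin^2\alpha\Big).
$$
For large $r$ this dominates the contribution $O(r^{k-1-\delta})$ of $R$, as well as $|\nabla\Phi|_G^2=O(r^{-2})$. So (\ref{HJ}) holds. The function $h=(k+\frac32)\log\langle x\rangle$ is admissible, and $\Phi-h\to\infty$. Hence $\mathbb{M}$ is conservative.

For scalar constant $A$ and polynomial $R$ this is due to Herzog and Mattingly \cite{HM}. They construct a second order Lyapunov function, which also gives ergodicity and the tails of the invariant measure.
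\end{exam}

\noindent
{\bf (c) Optimality of the constants}

\begin{prop}
For every $c>2$ the conclusion of Theorem \ref{main} fails for some smooth elliptic diffusion on $\R^2$.
\end{prop}

\begin{proof}
Fix $\theta\in(1/c,1/2)$, and choose $\varepsilon>0$ with $c\theta\ge1+c\varepsilon^2/4$. Let $\sigma$ be smooth, odd and non-decreasing, with $\sigma=1$ on $[1,\infty)$. Put $a:=1+x_1^2$ and
$$
L_0:=\frac{\varepsilon^2}2\partial_1^2+\frac12\partial_2^2+\sigma(x_1)(x_2^2-\theta)\partial_1-x_2\partial_2,\qquad L:=aL_0 .
$$
Under $L_0$, the second coordinate is an Ornstein--Uhlenbeck process with stationary variance $1/2>\theta$. By the ergodic theorem there is $\delta>0$ such that, for a large initial value of the first coordinate, $X^1_s\ge1+\delta s$ for all $s$ with positive probability. The lifetime under $L$ is $\int_0^\infty a(X_s)^{-1}ds$, which is finite on this event. So $L$ is not conservative.

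With $m=a^{-1}dx$ we have
$$
G=A=a\operatorname{diag}(\varepsilon^2,1),\quad B=a\big(\sigma(x_2^2-\theta),-x_2\big),\quad q=\dv_mB=a\big(\sigma'(x_2^2-\theta)-1\big),
$$
where $\sigma$ and $\sigma'$ are evaluated at $x_1$. The function $h=3\log(1+|x|^2)$ is admissible. For $\Phi:=c\,x_2^2+c\int_0^{x_1}\sigma$ and $\kappa=1/(4c)$ we compute
$$
H(x,\nabla\Phi)=a\Big((c\sigma^2-c-\sigma')x_2^2+1+\theta\sigma'-c\sigma^2\big(\theta-\varepsilon^2/4\big)\Big).
$$
This is non-positive for $|x_1|\ge1$ and bounded above for $|x_1|\le1$. Hence (\ref{actionlower}) holds. Since $\Phi-h\to\infty$, no escaping path is $h$-affordable.
\end{proof}

\begin{rem}\rm
The coefficient $d+k-1$ in (\ref{intro}) cannot be lowered either. Let $k\ge3$ be odd and $B=|x|^{k-1}x$. The diffusion explodes, by Feller's test for its radial part. The function $\Phi=(d+k-1)\log\langle x\rangle$ satisfies (\ref{HJ}) with $q=\dv B$ for every $\kappa$. By (\ref{actionlower}), along every path of finite duration the action is at least $(d+k-1)\log\langle\gamma_t\rangle$ minus a constant.
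\end{rem}

\end{document}
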